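# Earthquake statistics on self-affine faults: the Gutenberg–Richter law size by size

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Self-affine Asperity Model an earthquake is an overlap of two rough fault walls. A scaling argument predicts that the frequency of overlaps of size $k$ decays as $k^{-\beta-1}$, with $\beta=1-H/(d-1)$. We prove this law for each individual size, in every dimension and for every roughness, with its amplitude and a power-saving error. The walls may have different Hurst exponents $H_i$ in different directions, and then $\beta=1-(\sum_iH_i^{-1})^{-1}$. For $d\ge3$ the remainder is $O(k^{-2}\ln^Ck)$, and the law remains valid after taking finite differences of any order. We also show that the same frequencies appear in the histogram of a single large fault.

## 1. Introduction

Simplified models of seismicity are useful when they connect an observed exponent to a measurable property of the fault. The usual test is the Gutenberg–Richter law [1], according to which events of energy $E$ have frequency

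$$P(E)\sim E^{-\beta-1}.\tag{1}$$

Spring-block models [2] and their self-organized descendants [3] attribute (1) to the dynamics. The Self-affine Asperity Model (SAM) of De Rubeis et al. [4] and Hallgass et al. [5] attributes it to the geometry of two rigid fractional Brownian walls. In [5] the law is reduced to the size distribution of the regions where the difference of the walls exceeds a level. A power-law form is assumed, and scaling then gives $\beta=1-H/(d-1)$.

This exponent also appears in Mandelbrot's explanation of Korčák's rule for islands [6,7] and in the overlap model of contact mechanics [8]. It is still used in the analysis of data [9]. Those derivations are heuristic. For $d=2$, Ding and Yang [10] predicted the corresponding density $k^{H-2}$ of return times. Molchan [11] proved that the related persistence exponent is $1-H$. Sharp persistence asymptotics were obtained recently by Mönch [12] for $H<1/2$ and by Hashorva and Novikov [13] for all $H$. These theorems concern tail probabilities of one-parameter processes. For lattice fields, Cheng and Ginos [14] express cluster-size distributions as sums over shapes.

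Equation (1) says more than any tail law. A single size carries only a fraction of order $1/k$ of the tail, and a sharp tail law would even allow every second bin of the histogram to be empty. We know of no proof of the pointwise law for $d\ge3$, or for $d=2$ with $H\neq1/2$.

Here we prove it in all these cases. We also allow the roughness along the slip to differ from that across it, as it does on real faults [15]. The main step shows that a large overlap contains many independent cavities at almost every scale, and that these erase all fine structure from the size distribution. The idea of local modification goes back to pattern theorems [16] and to Bernoulli decompositions in local limit theory [17]. Gaussian shifts have been applied to component counts in [18].

Sect. 2 defines the model. Sect. 3 states the law and proves a cumulative estimate. Sects. 4 and 5 prove the law for surfaces and for profiles. Sect. 6 treats finite faults and events followed in time, and Sect. 7 concludes. Two appendices contain the Gaussian estimates.

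## 2. The model

Put $n=d-1$, fix $H_1,\dots,H_n\in(0,1)$, and define

$$\delta_\lambda x=(\lambda^{1/H_i}x_i)_{i\le n},\qquad \|x\|=\max_i|x_i|^{H_i},\qquad Q=\sum_i\frac1{H_i}>1 .$$

A ball of radius $h$ for $\|\cdot\|$ has volume $2^nh^Q$. Let $f$ be even, positive and smooth on $\mathbb R^n\setminus\{0\}$, with $f(\delta_\lambda\omega)=\lambda^{-Q-2}f(\omega)$. Let $B$ be the continuous centred Gaussian field with stationary increments, $B(0)=0$, and

$$v(x)=\mathbb E B(x)^2=\int|e^{ix\cdot\omega}-1|^2f(\omega)\,d\omega .$$

This is an operator-scaling field [19]: $B(\delta_\lambda\cdot)$ has the law of $\lambda B$. Taking $H_i=H$ and $f\propto|\omega|^{-n-2H}$ gives the fractional Brownian relief of [5], with $Q=n/H$.

The rules are as follows.

**(i)** The walls $X,Y$ are independent copies of $B/\sqrt2$, observed on $\mathbb Z^n$.

**(ii)** At time $t$ their difference is $Z_t(x)=X(x)-Y(x-te_1)$. Its spatial increments have the law of those of $B$.

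**(iii)** At gap $u$, an *overlap* is a nearest-neighbour component of $\{Z_t>u\}$. Its energy is its number of sites.

This is the statistic from which [5] derives $\beta$. The simulations in [5] also use a rule that suppresses some simultaneous events, which we do not impose.

Let $\partial S$ be the outer vertex boundary of a finite connected set $S$. Then $S$ is an overlap exactly when $\max_{\partial S}Z_t\le u<\min_SZ_t$. So the mean number of overlaps of energy $k$, per site and per unit gap, is

$$\rho(k)=\sum_{S}\mathbb E\Big(\min_SB-\max_{\partial S}B\Big)_+ ,\tag{2}$$

where the sum runs over connected $k$-site sets modulo translations. Sect. 6 shows that $\rho$ also gives the histogram at a fixed gap.

Throughout, $c,C>0$ are constants that may change from line to line, and $\ell=\ln k$. A quantity is *negligible* if it is $O(e^{-c\ell^2})$. Multiplication by a power of $k$ preserves this property.

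## 3. The Gutenberg–Richter law and the β-exponent

For $s>0$, let $U_s$ be the component of the origin in $\{x\in\mathbb R^n:B(x)>-s\}$. Define

$$D(a)=\inf\{s>0:\operatorname{vol}U_s>a\},\qquad \kappa=\mathbb ED(1),\qquad \rho_0(k)=\frac\kappa Q\,k^{-2+1/Q}.$$

Write $\Delta$ for the forward difference in $k$.

**Theorem 1.** *We have $0<\kappa<\infty$, and $\rho(k)/\rho_0(k)\to1$. Thus (1) holds size by size, with*

$$\beta=1-1/Q .$$

*(a) If $d\ge3$, then for each integer $m\geq0$ there is $C_m$ such that*

$$\Delta^m\rho(k)=\Delta^m\rho_0(k)+O\big(k^{-2-m}\ln^{C_m}k\big).\tag{3}$$

*In particular, $(-1)^m\Delta^m\rho(k)>0$ for all large $k$.*

*(b) If $d=2$ and $v(x)=|x|^{2H}$, then*

$$\rho(k)=H(1-H)\,\mathbb E\Big[\max_{[0,1]}B\Big]\,k^{H-2}\big(1+O(k^{-H^2/3})\big).\tag{4}$$

For isotropic walls this gives the exponent of [5]. For a striated fault in $d=3$ it gives

$$\beta=1-\frac{H_\parallel H_\perp}{H_\parallel+H_\perp}.$$

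The measured values $H_\parallel\approx0.58$ and $H_\perp\approx0.81$ [15] yield $\beta\approx0.66$. This is close to the customary seismic value $2/3$, although the comparison depends on identifying energy with area.

We begin with the easy, cumulative part of the proof. Let $\mathcal C_s$ be the lattice component of the origin in $\{B>-s\}$. Each class in (2) has $k$ representatives containing the origin, so

$$k\rho(k)=\int_0^\infty\mathbb P(|\mathcal C_s|=k)\,ds.\tag{5}$$

**Lemma 1.** *We have $0<\kappa<\infty$, and*

$$\sum_{j\le k}j\rho(j)=\kappa k^{1/Q}+O(\sqrt{\ln k}).\tag{6}$$

*Proof.* The variable $D(1)$ is at most the supremum of $-B$ over a ball of volume 2, so $\kappa<\infty$. Take a smooth compactly supported $g$ with $g(0)=0$ and $g<0$ on a small sphere about the origin. By the Cameron–Martin theorem, adding a large multiple of $g$ to $B$ gives an equivalent law. Hence $B<-1$ on that sphere with positive probability, and $\kappa>0$.

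Since $|\mathcal C_s|$ increases with $s$, (5) shows that the left side of (6) is $\mathbb ED_k$, where $D_k=\inf\{s>0:|\mathcal C_s|>k\}$. Let $\Omega$ be the largest oscillation of $B$ over the cubes $x+[-1,1]^n$, with $x\in\mathbb Z^n$ and $|x|_\infty\le k$. Gaussian tails give $\mathbb E\Omega=O(\sqrt{\ln k})$.

If $|\mathcal C_s|>k$, choose a connected subset of $k+1$ sites containing the origin. The open cubes of side 2 about these sites form a connected set of volume greater than $k$, on which $B>-s-\Omega$. Thus $D(k)\le D_k+\Omega$.

Conversely, suppose $\operatorname{vol}U_s>k$. The sites whose closed unit cubes meet $U_s$ form a nearest-neighbour connected set of more than $k$ sites. On a connected subset of $k+1$ of them containing the origin, $B>-s-\Omega$. Thus $D_k\le D(k)+\Omega$.

Finally, $\mathbb ED(k)=\kappa k^{1/Q}$ by scaling. ∎

The error in (6) is much larger than one term of the sum, so (6) cannot simply be differenced. The next two sections supply the missing regularity.

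## 4. Distribution of the overlaps for $d\ge3$

Put $R=k^{1/Q}$, the height scale of an overlap of $k$ sites, and $J=\lceil\ell^2\rceil$. We use the following fact from Appendix A. Given smooth bumps $g_i$ with disjoint supports and small enough amplitude, one can write

$$B=B'+\sum_i\xi_ig_i\quad\text{on }\mathbb Z^n,\tag{7}$$

where the $\xi_i$ are independent standard normal variables, independent of $B'$.

### 4.1 Large overlaps are deep

**Lemma 2.** *There is $C$ such that the following holds with $h_1=R\ell^{-C}$, outside an event that is negligible uniformly in $s>0$. If $k/2\le|\mathcal C_s|\le2k$, then $\mathcal C_s$ contains a lattice $\|\cdot\|$-ball of radius $h_1$ on which $B+s>h_1$.*

*Proof.* Write $|x|_L=|\delta_L^{-1}x|$. Choose $L=cR$ so that $\{|x|_L\le1\}$ contains fewer than $k/2$ sites, and put $b=1/(4J)$. Let $\phi$ be smooth, with $0\le\phi\le1$, equal to 1 on $[-\frac12,\frac12]$ and supported in $(-1,1)$. By Lemma A, (7) holds for

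$$g_i(x)=cJ^{-q}L\,\phi\Big(\frac{|x|_L-(4i-2)b}{b}\Big),\qquad 1\le i\le J,$$

where $q$ is a fixed integer. Call the set where the factor $\phi$ equals 1 the $i$-th plateau. A lattice step changes $|x|_L$ by at most $1/L\le b$. So every path from the origin that leaves $\{|x|_L\le1\}$ meets every plateau.

Consider the component of the origin in $\{B>-s,\ |x|_L\le4ib\}$. Let $A_i$ be the event that it meets the $i$-th plateau and that $B+s\le h_0$ on it. This event depends only on $B'$ and $\xi_1,\dots,\xi_i$.

Fix all these variables except $\xi_i$, and suppose that two values $\xi<\xi'$ both realize $A_i$. The component for $\xi'$ contains the one for $\xi$. It therefore contains a plateau point where $B+s>(\xi'-\xi)cJ^{-q}L$. Hence $\xi_i$ is confined to an interval of length $CJ^qh_0/L$, and

$$\mathbb P(A_1\cap\dots\cap A_J)\le(CJ^qh_0/L)^J=e^{-J}$$

for $h_0=L/(eCJ^q)$. Outside this event, any $\mathcal C_s$ with at least $k/2$ sites contains a point $x_0$ with $B(x_0)+s>h_0$.

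If $|\mathcal C_s|\le2k$, then $|x_0|_\infty\le2k$. A union bound shows that, outside a negligible event, $|B(x)-B(y)|\le\ell\|x-y\|$ for all sites of $[-4k,4k]^n$. Then $B+s>h_0/2$ on the ball of radius $h_0/(2\ell)$ about $x_0$. ∎

### 4.2 Independent cavities

Fix a smooth function $\chi$ supported in $[\frac12,2]$ and equal to 1 near 1. We take it in the Gevrey class of order 2, so that $|\hat\chi(\tau)|\le Ce^{-c|\tau|^{1/2}}$. Set $\chi(\infty)=0$.

**Lemma 3.** *For a sufficiently large constant $A\geq 4$, the sum*

$$\sum_j\chi(j/k)\,j\rho(j)\,e^{ij\theta}$$

*is negligible, uniformly for $\ell^A/k\le|\theta|\le\pi$.*

*Proof.* We may take $\theta>0$. Write $V=|\mathcal C_s|$. By (5), the sum equals

$$\int_0^\infty\mathbb E\big[\chi(V/k)e^{i\theta V}\big]\,ds.$$

If $V\le2k$, then $s\le\sup_{\|x\|\le CR}(-B(x))$. The range $s>R\ell$ is therefore negligible. It suffices to show that the integrand is negligible, uniformly in $s$.

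*Step 1: cells adapted to $\theta$.* For $h\ge1$ put $r_i=\lceil h^{1/H_i}\rceil$. Choose $h$ to be the largest power of two with $\theta\prod_i(2r_i-1)\le\pi$. The value $h=1$ is always admissible. By maximality,

$$c\le\theta\prod_ir_i\le\theta\prod_i(2r_i-1)\le\pi,\qquad h\le CR\ell^{-A/Q}.\tag{8}$$

Tile $\mathbb Z^n$ by the cells

$$\Gamma_z=\{x:|x_i-(2r_i+1)z_i|\le r_i\text{ for all }i\},\qquad z\in\mathbb Z^n.$$

The *core* of a cell consists of the $\prod_i(2r_i-1)$ sites where all these inequalities are strict. The remaining sites form its *shell*, which is connected because $n\ge2$.

For $0<|z|_\infty\le4k$, let

$$g_z(x)=\varepsilon_0h\prod_i\phi\Big(\frac{x_i-(2r_i+1)z_i}{r_i}\Big).$$

On the lattice, $g_z$ vanishes outside the core, and it equals $\varepsilon_0h$ on at least $\prod_ir_i$ sites. Lemma A gives (7) for these bumps, with a constant $\varepsilon_0>0$ independent of $k$ and $h$. For other $z$ put $\xi_z=0$.

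*Step 2: the size is a sum of independent terms.* Call a site *open* if $B>-s$ there. Call a cell that carries a bump *protected* if $B'>-s$ throughout it. Let $\mathcal G$ be the $\sigma$-field generated by $B'$ and the $\xi_z$ of the unprotected cells. Given $\mathcal G$, the $\xi_z$ of the protected cells are still independent standard normals.

The shell of a protected cell is open, whatever the value of $\xi_z$. An open path through its core can be rerouted along its shell. Consequently the part of $\mathcal C_s$ outside the protected cores is $\mathcal G$-measurable. So is the set $I$ of protected cells whose shells belong to $\mathcal C_s$. It follows that

$$V=V_0+\sum_{z\in I}V_z(\xi_z),\tag{9}$$

where $V_0$ is $\mathcal G$-measurable and $V_z$ counts the core sites joined to the shell by open paths inside $\Gamma_z$.

Let $K=K_0\sqrt{\ln\ell}$, with $K_0$ as in Appendix B. Call $z\in I$ *usable* if also $B'+s\le3Kh$ throughout $\Gamma_z$. This property is $\mathcal G$-measurable. Put

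$$p=\mathbb P(\xi\le-3K/\varepsilon_0)\ge\ell^{-C},$$

where $\xi$ is standard normal.

In a usable cell, the whole core is counted when $\xi_z\ge0$. When $\xi_z\le-3K/\varepsilon_0$, a cavity appears, and the number $N$ of sites lost lies between $\prod_i r_i$ and $\prod_i(2r_i-1)$. For $\varphi\in[\theta/2,3\theta/2]$, (8) gives $\varphi N\in[c,3\pi/2]$. Hence $|1+e^{-i\varphi N}|\le2-c$. Pairing the cavity event with an equal amount of probability from $\{\xi_z\ge0\}$, we obtain

$$\big|\mathbb E[e^{i\varphi V_z}\mid\mathcal G]\big|\le1-cp.\tag{10}$$

*Step 3: there are many usable cells.* Let $\Gamma_z^*$ be $\Gamma_z$ enlarged by one site in every coordinate. Call $z$ *rough* if

$$O_z:=\operatorname{osc}_{\Gamma_z^*}B+\varepsilon_0h|\xi_z|>Kh.$$

A $*$-path is a path whose steps have sup-norm 1. Appendix B provides an integer $M\le\ell^C$ with the following property. Outside a negligible event, every $*$-path of indices in $[-4k,4k]^n$ whose ends are at sup-distance at least $JM$ contains a cell that is not rough.

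Exclude this event and the one in Lemma 2, and suppose that $k/2\le V\le2k$. Put $u'=-s+2Kh$. For large $A$, (8) gives $2Kh<h_1$. The ball of Lemma 2 then lies in a component $\mathcal C'\subset\mathcal C_s$ of $\{B>u'\}$.

The exterior vertex boundary of a finite connected subset of $\mathbb Z^n$, $n\ge2$, is $*$-connected [20]. The cells that meet the exterior boundary of $\mathcal C'$ therefore contain a $*$-path along which $z_1$ changes by at least $h_1/(5h)-1$. Cut this range of $z_1$ into disjoint slabs of width $JM$. Each slab contains a cell of the path that is not rough.

Every such cell with $z\neq0$ is usable. Indeed, it contains a site with $B\le u'$ adjacent to a site of $\mathcal C'$, where $B>u'$. Since $O_z\le Kh$, we obtain

$$B+s\ge Kh\ \text{ on }\Gamma_z^*,\qquad Kh\le B'+s\le3Kh\ \text{ on }\Gamma_z.$$

The first inequality puts the cell inside $\mathcal C_s$. The second shows that it is protected and usable.

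The number of usable cells is thus at least

$$\frac{c\,h_1}{hJM}-2\ge\ell^{A/Q-C},$$

where $C$ does not depend on $A$. Choose $A$ so that this exceeds $J/p$.

*Step 4: conclusion.* Let $F\in\mathcal G$ be the event that $V_0<\infty$ and at least $J/p$ cells are usable. By Step 3, the contribution of the complement of $F$ is negligible. On $F$,

$$\mathbb E[\chi(V/k)e^{i\theta V}\mid\mathcal G]=\frac1{2\pi}\int\hat\chi(\tau)\,\mathbb E[e^{i(\theta+\tau/k)V}\mid\mathcal G]\,d\tau.$$

For $|\tau|\le k\theta/2$, (9) and (10) bound the conditional expectation by $(1-cp)^{J/p}\le e^{-cJ}$. The rest of the integral is $O(e^{-c\ell^{A/2}})$. Both terms are negligible. ∎

### 4.3 Proof of Theorem 1(a)

Set

$$e(j)=\chi(j/k)\,j\,\big(\rho(j)-\rho_0(j)\big),\qquad \hat e(\theta)=\sum_je(j)e^{ij\theta}.$$

By Lemma 1, the partial sums of $j(\rho(j)-\rho_0(j))$ are $O(\sqrt\ell)$ up to $2k$. Summation by parts gives

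$$|\hat e(\theta)|\le C\sqrt\ell\,(1+k|\theta|).$$

For $\ell^A/k\le|\theta|\le\pi$, $\hat e(\theta)$ is negligible. For the part involving $\rho$, this is Lemma 3. For the part involving $\rho_0$, it follows from Poisson summation, because $\chi(y)y^{1/Q-1}$ is also Gevrey of order 2. Fourier inversion now yields

$$|\Delta^me(k)|\le\frac1{2\pi}\int_{-\pi}^{\pi}|\theta|^m|\hat e(\theta)|\,d\theta=O\big(k^{-1-m}\ell^{A(m+2)+1/2}\big).$$

Near $j=k$ we have $\chi(j/k)=1$. Dividing by $j$ and applying the discrete Leibniz rule gives (3). ∎

## 5. Distribution of the overlaps for $d=2$

On a line, a cavity would cut the overlap in two. We instead lengthen the overlap by inserting noise in its middle.

Let $E_k(u)$ be the set of paths that exceed $u$ at $1,\dots,k$ and do not exceed it at $0$ or $k+1$. Then

$$\rho(k)=\int_0^\infty\mathbb P(B\in E_k(u))\,du.$$

The range $u>\ell$ is negligible, since the event requires $B(1)>u$. Put $\gamma=\min(H,\frac12)$ and $\eta=k^{-H/(1+\gamma)}$.

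**Lemma 4.** *Uniformly for $1\le j\le\eta k$,*

$$\rho(k+j)=\rho(k)\big(1+O(\eta^\gamma\ell^2)\big)+\text{a negligible term}.$$

*Proof.* With $\alpha=H-\frac12$, use the representation [21]

$$B(x)=c_H\int\big[(x-y)_+^\alpha-(-y)_+^\alpha\big]\,dW(y).$$

Let $a=\lfloor k/2\rfloor$. Form a white noise $\tilde W$ by moving the part of $W$ beyond $a$ to the right by $j$, and filling $(a,a+j]$ with independent noise. The resulting fractional Brownian motion $\tilde B$ equals $B$ up to $a$. For $x\ge a$ we have $\tilde B(x+j)=B(x)+G(x)$, where

$$G(x)=c_H\int_{-\infty}^a\big[(x+j-y)^\alpha-(x-y)^\alpha\big]dW(y)+c_H\int_a^{a+j}(x+j-y)^\alpha d\tilde W(y).$$

The Itô isometry gives

$$\operatorname{Var}G(x)\le Ck^{2H}\eta^{2\gamma}\ \text{ on }[a,3k],\qquad \operatorname{Var}G^{(m)}(x)\le C_mk^{2H-2m}\eta\ \text{ on }[0.6k,3k].$$

Take smooth cutoffs at scale $k$, with values in $[0,1]$:

- $\zeta$ is supported in $(0.6k,3k)$ and equals 1 on $[0.7k,2k]$;
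- $\psi$ is supported in $(0.3k,0.9k)$ and equals 1 on $[0.4k,0.8k]$.

Put $\sigma=k^H\eta^\gamma\ell$, and let $\|\cdot\|_*$ be the Cameron–Martin norm of Appendix A. Then $\|\sigma\psi\|_*\le C\eta^\gamma\ell$, and (A.3) gives $\mathbb E\|\zeta G\|_*^2\le C\eta^{2\gamma}$. By Gaussian concentration, outside a negligible event,

- $|G|\le\sigma$ at the integers of $[a,k+1]$;
- $|\tilde B-B(a)|\le\sigma$ at the integers of $[a,a+j]$;
- $\|\zeta G\|_*\le C\eta^\gamma\ell$.

Under these bounds,

$$B\in E_k(u)\ \Longrightarrow\ \tilde B+2\sigma\psi-(\zeta G)(\cdot-j)\in E_{k+j}(u),$$

$$\tilde B\in E_{k+j}(u)\ \Longrightarrow\ B+2\sigma\psi+\zeta G\in E_k(u).\tag{11}$$

Indeed, the two endpoint values are preserved exactly. The discrepancy at the other sites is at most $\sigma$, and it occurs only where $\psi=1$.

It remains to remove the shifts. By the Cameron–Martin formula, a deterministic drift of the noise with $L^2$ norm $\epsilon\le1$ changes a probability $P$ to at most

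$$e^{\epsilon\ell}P+e^{-(\ell-1)^2/2}.\tag{12}$$

A smooth shift $g$, compactly supported in $(0,\infty)$, is produced by a drift proportional to its left Riemann–Liouville derivative of order $H+\frac12$. This drift has norm $C\|g\|_*$ and vanishes to the left of the support of $g$.

The process $G$ depends only on $\tilde W$ up to $a+j$. Given that noise, the shifts involving $\zeta G$ in (11) are deterministic, and their drifts act only on the independent later noise. Apply (12) conditionally to these shifts, and then unconditionally to $2\sigma\psi$. Each of $\mathbb P(B\in E_k(u))$ and $\mathbb P(B\in E_{k+j}(u))$ is then at most $e^{C\eta^\gamma\ell^2}$ times the other, plus a negligible term. Integrating over $0\le u\le\ell$ proves the lemma. ∎

*Proof of Theorem 1(b).* Subtract (6) at $k$ from (6) at $k+\lfloor\eta k\rfloor$, and use Lemma 4. This gives

$$\rho(k)=\kappa Hk^{H-2}\Big(1+O\big(\eta^\gamma\ell^2+k^{-H}\eta^{-1}\sqrt\ell\big)\Big).$$

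The relative error is $O(k^{-H\gamma/(1+\gamma)}\ell^2)$, which is $O(k^{-H^2/3})$.

To identify $\kappa$, let $m_k$ be the expected maximum of $B$ over $k$ consecutive sites. Inclusion–exclusion on the two boundary sites, together with the symmetry $B\to-B$, gives $\rho(k)=-\Delta^2m_k$. Also $m_k\sim k^H\,\mathbb E\max_{[0,1]}B$, so the decreasing sequence $\Delta m_k$ tends to zero. Summing the asymptotics of $\rho$ twice gives $\kappa=(1-H)\,\mathbb E\max_{[0,1]}B$. ∎

As a check, for $H=\frac12$ the Kac–Spitzer formula gives $\Delta m_k=(2\pi k)^{-1/2}$. Hence $\rho(k)\sim k^{-3/2}/(2\sqrt{2\pi})$, in agreement with (4).

## 6. Finite faults and events followed in time

### 6.1 The histogram of one fault

Consider the window $\Lambda_L=\mathbb Z^n\cap\delta_L[1,2]^n$ and the gap $u=aL$, with $a$ fixed. Let $N_L(k)$ count the overlaps of energy $k$ at time $t$ whose lexicographically first site lies in $\Lambda_L$. Let $N_L^0$ count the sites of $\Lambda_L$ with $u<Z_t\le u+1$.

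**Proposition 1.** *For fixed $k$, uniformly in $0\le t\le L^{1/H_1}$,*

$$\mathbb EN_L^0\asymp L^{Q-1},\qquad \mathbb E(N_L^0)^2=O(L^{2Q-2}),\qquad \mathbb E\big(N_L(k)-\rho(k)N_L^0\big)^2=o(L^{2Q-2}).$$

For small $\epsilon$, the event $N_L^0\ge\epsilon L^{Q-1}$ therefore has probability bounded away from zero. On that event, $N_L(k)/N_L^0\to\rho(k)$ in probability. By Minkowski's inequality, the same conclusion holds for counts summed over the sliding times.

*Proof.* The first estimate follows from $\operatorname{Var}Z_t(x)\asymp L^2$. Let $\zeta_x$ be the vector of increments of $Z_t$ from $x$ to the sites within sup-distance $k$. Then

$$N_L(k)-\rho(k)N_L^0=\sum_{x\in\Lambda_L}\Phi_x,\qquad\Phi_x=\Phi(Z_t(x)-u,\zeta_x),$$

where $\Phi$ is bounded and $\int|\Phi(s,\zeta)|\,ds\le C(1+|\zeta|)$. By (2), $\mathbb E\int\Phi(s,\zeta_x)\,ds=0$.

Suppose $\|x-y\|$ exceeds a constant depending on $k$. Apply Lemma A to $X$ with two bumps:

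- one of height $cL$, constant on the window and its $k$-neighbourhood;
- one of height $c\|x-y\|$, constant on the $k$-neighbourhood of $y$ and zero on that of $x$.

Neither bump affects $\zeta_x$ or $\zeta_y$. So the conditional density of $(Z_t(x),Z_t(y))$ given $(\zeta_x,\zeta_y)$ is at most $C/(L\|x-y\|)$. For closer pairs, use only the first bump. In all cases,

$$\mathbb E|\Phi_x\Phi_y|\le\frac C{L(1+\|x-y\|)}.$$

The same bound holds for the indicators defining $N_L^0$, which proves the second estimate. It also shows that the pairs with $\|x-y\|\le\epsilon L$ contribute at most $C\epsilon^{Q-1}L^{2Q-2}$ for large $L$.

For the remaining pairs, we claim that $L^2\,\mathbb E\Phi_x\Phi_y\to0$ uniformly. Pass to a subsequence along which the rescaled positions and time converge. The vectors $\zeta_x$ and $\zeta_y$ decorrelate, by the Riemann–Lebesgue lemma. Both also decorrelate from $(Z_t(x),Z_t(y))/L$, whose spectral mass concentrates at frequency zero. The conditional density of this last pair is bounded, and it converges locally uniformly to a density that does not depend on $(\zeta_x,\zeta_y)$. By dominated convergence, $L^2\,\mathbb E\Phi_x\Phi_y$ tends to a multiple of $(\mathbb E\int\Phi\,ds)^2=0$. Letting $\epsilon\to0$ completes the proof. ∎

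### 6.2 Counting each event once

An overlap that survives for many time steps appears in many of these counts. One may instead define an event as a component of $\{(x,t)\in\mathbb Z^{n+1}:Z_t(x)>u\}$. Its size is then its area summed over the slip. Let $\rho'$ be the analogue of (2) for these events.

The field $Z_t(x)$ has stationary increments in $(x,t)$, and it scales with $Q'=Q+1/H_1$ in place of $Q$. The proof of Lemma 1 therefore applies. To see that the constant $\kappa'$ is positive, shift $X$ and $Y$ by large multiples of smooth bumps equal to $-|x|^2$ and $|x|^2$ near the origin. Summation by parts gives

$$\sum_{j>k}\rho'(j)=\frac{\kappa'}{Q'-1}\,k^{-(1-1/Q')}+O\big(k^{-1}\sqrt{\ln k}\big).$$

For isotropic walls the exponent is $1-H/d$. For this way of counting, we have proved only the cumulative law.

## 7. Conclusions and perspectives

The overlaps of two Gaussian self-affine walls obey the Gutenberg–Richter law in its pointwise form. The exponent depends on the roughness only through $\sum_i1/H_i$, and the amplitude is determined by the continuum field. For $d\ge3$ the relative error is $k^{-1/Q}$ up to logarithms, and the histogram is eventually decreasing and convex.

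We do not claim that the error terms are optimal. The gap in Proposition 1 is prescribed, whereas in [5] it is set by the initial contact. The pointwise law for space-time events remains open, since modifying one wall affects a whole tube in space-time. Walls that break during an event are also outside the present analysis.

## Appendix A: Statistics of self-affine Gaussian surfaces

A change of variables gives $v(\delta_\lambda x)=\lambda^2v(x)$, so $v(x)\asymp\|x\|^2$. We use the Borell–TIS inequality [22]: the supremum of a bounded centred Gaussian family with variances at most $\sigma^2$ exceeds its mean by $y$ with probability at most $e^{-y^2/2\sigma^2}$. Together with Dudley's bound and scaling, it shows that the oscillation of $B$ on a ball of radius $h$ has mean $Ch$. The oscillation exceeds $hy$ with probability at most $Ce^{-cy^2}$.

The function $v$ is smooth away from the origin. To see this, split $f$ with a smooth cutoff. Differentiate the low-frequency part under the integral, and integrate the high-frequency part by parts. By homogeneity,

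$$|\partial_i\partial_jv(x)|\le C\|x\|^{2-1/H_i-1/H_j}.$$

The covariance of two increments is half a mixed second difference of $v$. So if the increments are taken within two boxes of radius $Ch$ at distance at least $Th$, with $T\ge1$, then

$$|\operatorname{Cov}|\le Ch^2\,T^{2-2/H_{\max}}.\tag{A.1}$$

For $g\in C_c^\infty(\mathbb R^n)$ with $g(0)=0$, put

$$\|g\|_*^2=(2\pi)^{-2n}\int\frac{|\hat g|^2}{f}\,d\omega .$$

For any finitely supported signed measure $\mu$, Fourier inversion and Cauchy–Schwarz give

$$\mu(g)^2\le\|g\|_*^2\operatorname{Var}\mu(B).\tag{A.2}$$

In particular, $g$ is a Cameron–Martin direction.

The norm $\|\cdot\|_*$ is invariant under $g\mapsto h^{-1}g\circ\delta_h$. Also $1/f\le C(1+|\omega|)^{2q}$ for an integer $q\ge(Q+2)/2$. Hence, for every $h>0$,

$$\|g\|_*\le C\,\|h^{-1}g\circ\delta_h\|_{W^{q,2}}.\tag{A.3}$$

**Lemma A.** *Suppose that finitely many such functions $g_i$ satisfy $\|\sum a_ig_i\|_*^2\le\sum a_i^2$ for all real $a_i$. Then (7) holds in law. The hypothesis is satisfied if the supports are disjoint and, for a common $h$, each norm $\|h^{-1}g_i\circ\delta_h\|_{W^{q,2}}$ is at most a sufficiently small constant.*

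*Proof.* Apply (A.2) to $\sum a_ig_i$ and maximize over $\sum a_i^2=1$. This gives $\sum_i\mu(g_i)^2\le\operatorname{Var}\mu(B)$. The covariance of $B$ minus $\sum_ig_i\otimes g_i$ is therefore positive semidefinite, and it defines $B'$. The last assertion follows from (A.3), because squared $W^{q,2}$ norms add over disjoint supports. ∎

The annular bumps of Lemma 2, without their prefactor, have Sobolev norm $O(J^q)$ after rescaling by $\delta_L$. The cell bumps of Lemma 3 have rescaled norm $O(\varepsilon_0)$, because $1\le r_i/h^{1/H_i}\le2$. This justifies both amplitudes.

## Appendix B: Paths of rough cells

Put

$$\nu=2H_{\min}\Big(\frac1{H_{\max}}-1\Big)>0,\qquad M=4+\lceil J^{1/\nu}\rceil.$$

Enlarged cells whose indices differ by at least $M$ in sup-norm are at $\|\cdot\|$-distance at least $M^{H_{\min}}h$. By (A.1), increments taken within two such cells have covariance at most $Ch^2/J$ in absolute value.

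Take $J$ cells with pairwise separation at least $M$. The sum of their $O_z$ is the maximum of a finite centred Gaussian family. Each member of the family is a sum of one increment per cell, plus $\varepsilon_0h\sum_z\pm\xi_z$. Each of these two parts has variance at most $CJh^2$, and hence so does their sum. The maximum has mean at most $CJh$. For large $K$, Borell–TIS gives

$$\mathbb P(\text{all }J\text{ cells are rough})\le e^{-cK^2J}.$$

Now consider a $*$-path of rough cells whose ends are at sup-distance at least $JM$. It contains cells at distances $0,M,\dots,(J-1)M$ from its start, and these have pairwise separation at least $M$. The number of such selections in $[-4k,4k]^n$ is at most

$$(Ck)^n(2JM+1)^{nJ}\le(Ck)^ne^{CJ\ln\ell}.$$

With $K=K_0\sqrt{\ln\ell}$ and $K_0$ a large constant, the union bound is negligible. No constant here depends on $h$ or on $A$.
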